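\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{{\mathbb T^2}}
\newcommand{\pat}{\partial_t}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\title[Energy proof for the fractional logistic Keller-Segel equation]{A short energy proof of global regularity for the $2$D fractional Keller-Segel system with a logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the parabolic-elliptic Keller-Segel equation on $\TT$ with diffusion of order $\alpha\in(0,2)$, sensitivity $\chi$ and logistic rate $r$. Burczak and Granero-Belinch\'on proved that it has global smooth solutions for large data if $\alpha>2-2r/\chi$. We give a short, self-contained proof, in which one energy inequality leads from an $L^p$ bound to all Sobolev norms. No nonlinear maximum principle and no Beale-Kato-Majda criterion is needed. A few more lines cover the limiting case $\alpha=2-2r/\chi$.
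\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq:KS}
\pat u+\Lambda^\alpha u=N(u),\qquad N(u)=\chi\nabla\cdot(uB(u))+ru(1-u),
\end{equation}
on the torus $\TT=(\RR/2\pi\mathbb Z)^2$. Here $\Lambda=(-\Delta)^{1/2}$, $0<\alpha<2$ and $\chi,r>0$. The drift is either
\begin{equation}\label{eq:B1}
B(u)=\Lambda^{\beta-1}R(1+\Lambda^\beta)^{-1}u,\qquad\beta>0,
\end{equation}
with $R$ the vector of Riesz transforms, or
\begin{equation}\label{eq:B2}
B(u)=\nabla\Delta^{-1}(u-\langle u\rangle),
\end{equation}
with $\langle u\rangle$ the mean of $u$.

\subsection{The Keller-Segel system with a logistic source}
In the chemotaxis model of Keller \& Segel \cite{KS}, $u\ge0$ is the density of cells that move towards a signal which they emit themselves. For $r=0$ and $\alpha<2$ the attraction can produce a singularity in finite time, see Li, Rodrigo \& Zhang \cite{LRZ}. The logistic term works against this. For classical diffusion its regularizing effect was shown by Tello \& Winkler \cite{TW}. For fractional diffusion, the central result of Burczak \& Granero-Belinch\'on \cite[Theorem 2]{BG} states that \eqref{eq:KS} has global smooth solutions for data of any size whenever
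\begin{equation}\label{eq:range}
\alpha>2-\frac{2r}{\chi}.
\end{equation}

Their proof has three stages. The logistic term first gives an $L^p$ bound. Then a nonlinear maximum principle, \emph{i.e.} a pointwise lower bound for $\Lambda^\alpha u$ at a maximum of $u$, upgrades it to an $L^\infty$ bound. Finally, Sobolev estimates and a logarithmic inequality for singular integrals give a continuation criterion of Beale-Kato-Majda type. For this criterion, for local existence and for analyticity, \cite{BG} refers to the arguments of Ascasibar, Granero-Belinch\'on \& Moreno \cite{AGM}. Data in $H^2$ and $H^3$ need an additional approximation. The sequel \cite{BG2} shortens the $L^\infty$ estimate and makes it uniform in time (for $\beta=2$), while it takes the existence of smooth solutions from \cite{BG}.

\subsection{A question and an outline of the answer}
A proof of regularity in $H^k$ has to estimate the $H^k$ norm at some point. This suggests the question
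\begin{center}
\emph{Does the Sobolev estimate already close on the $L^p$ bound?}
\end{center}
It does, for every $\alpha$ in the range \eqref{eq:range}. That condition says precisely that there is a finite $p>1$ with
\begin{equation}\label{eq:p}
1-\frac r\chi<\frac1p<\frac\alpha2 .
\end{equation}
The left inequality lets the logistic term control $\|u\|_{L^p}$. Next, the Leibniz rule and interpolation give, for every integer $m\ge1$,
\begin{equation}\label{eq:key}
\frac12\frac d{dt}\|\Lambda^mu\|_{L^2}^2+\|\Lambda^{m+\alpha/2}u\|_{L^2}^2\le C\,(1+\|u\|_{L^p})\,\|u\|_{H^{m+1/p}}^2 .
\end{equation}
By the right inequality in \eqref{eq:p}, the dissipation absorbs the right-hand side. Thus the pointwise stage of the proof disappears, together with the logarithmic inequality and the separate treatment of $H^2$ and $H^3$ data. The $L^\infty$ bound becomes a consequence of the regularity. Since \eqref{eq:key} is unaffected by artificial viscosity, the only local theory we need is one contraction argument, which also gives analyticity.

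The ingredients have clear precedents. The $L^p$ computation is that of \cite{TW,BG,BG2}. Absorbing a nonlinearity into the dissipation by means of a subcritical Lebesgue norm is a classical strategy, see Constantin \& Wu \cite{CW} for the quasi-geostrophic equation and Kiselev \& Xu \cite{KX} for the Keller-Segel equation. The closest result is the $L^2$ criterion of Hopf \& Rodrigo \cite[Theorem 3.1]{HR}, which has $r=0$ and requires $\alpha>1$. For weaker diffusion, Shi \& Wang \cite{SW} use Gagliardo-Nirenberg inequalities to obtain an $L^\infty$ criterion. Our contraction argument is a form of the parameter trick of Masuda \cite{Ma} and Angenent \cite{An}. The contribution of this note is to observe that \eqref{eq:key} matches the logistic $L^p$ bound in the whole range \eqref{eq:range}, and to derive the full theorem from it.

\subsection{Plan of the paper}
Section \ref{sec:pre} lists the classical facts that we use, and Section \ref{sec:main} states the results. Three lemmas are proved in Section \ref{sec:aux} and combined in Section \ref{sec:proof}. Section \ref{sec:end} treats the limiting case and is not needed for the theorem of \cite{BG}.

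\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Integrals without a domain are taken over $\TT$. The symbol $\partial^j$ stands for any spatial derivative $\partial_{i_1}\cdots\partial_{i_j}$ of order $j$. The operators $\Lambda^s$ and $R$ have the Fourier symbols $|\xi|^s$ and $-i\xi/|\xi|$, $\xi\in\mathbb Z^2\setminus\{0\}$, and they annihilate constants. For $0\le\epsilon\le1$ we put
\[
L=\Lambda^\alpha-\epsilon\Delta .
\]
Recall that, for $0<\gamma\le2$, the operator $e^{-t\Lambda^\gamma}$ is the convolution with a probability measure. If $f$ is smooth and $\Phi\in C^1(\RR)$ is convex, Jensen's inequality therefore gives $\int\Phi(e^{-t\Lambda^\gamma}f)\le\int\Phi(f)$. Differentiating at $t=0$ we get the familiar inequality (compare \cite{CC})
\begin{equation}\label{eq:convex}
\int\Phi'(f)\,\Lambda^\gamma f\ge0,\qquad0<\gamma\le2 .
\end{equation}

\subsection{Function spaces}
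We use the norm $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|_{L^2}$, which is logarithmically convex in $s$. For $k\ge2$ the space $H^k$ is an algebra contained in $C(\TT)$. By duality, $L^1\subset H^{-2}$. We need three classical inequalities, in which $1<p,q<\infty$.
\begin{itemize}
\item The Sobolev inequality (see \cite{BO}):
\begin{equation}\label{eq:Sob}
\|f\|_{L^q}\le C\|f\|_{H^{1/p}}\qquad\text{if}\quad\frac1p+\frac2q=1 .
\end{equation}
\item The Gagliardo-Nirenberg inequality \cite{Ni}: for integers $m\ge1$ and $0\le j\le m$,
\begin{equation}\label{eq:GN}
\|\partial^jf\|_{L^{q_j}}\le C\|f\|_{L^p}^{1-j/m}\|f\|_{W^{m,q}}^{j/m},\qquad\frac1{q_j}=\frac{1-j/m}{p}+\frac{j/m}{q}.
\end{equation}
\item The Calder\'on-Zygmund inequality \cite{CZ}:
\begin{equation}\label{eq:CZ}
\|\partial^2\Delta^{-1}f\|_{L^q}\le C\|f\|_{L^q}\qquad\text{if}\quad\langle f\rangle=0 .
\end{equation}
\end{itemize}

\subsection{The drift}
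Both drifts are Fourier multipliers whose symbols have modulus at most $1$. They satisfy, with constants independent of $\beta$,
\begin{align}
\|\nabla B(f)\|_{L^q}&\le C(q)\|f\|_{L^q}&&\text{for }1<q<\infty,\label{eq:gradB}\\
\nabla\cdot B(f)&\le f+C\|f\|_{L^2}&&\text{for }f\ge0.\label{eq:divB}
\end{align}
To see this, write $B(f)=\nabla\Delta^{-1}(f-G*f)$, where $G*f=(1+\Lambda^\beta)^{-1}f$ for \eqref{eq:B1} and $G*f=\langle f\rangle$ for \eqref{eq:B2}. In the latter case $G$ is a probability measure. The same holds in the former if $\beta\le2$, because $(1+\Lambda^\beta)^{-1}=\int_0^\infty e^{-t}e^{-t\Lambda^\beta}dt$. If $\beta>2$, then $\|G\|_{L^2}^2\le\sum_\xi(1+|\xi|^2)^{-2}<\infty$. In every case $\|G*f\|_{L^q}\le C\|f\|_{L^q}$, which gives \eqref{eq:gradB} by \eqref{eq:CZ}. Moreover, $G*f\ge-C\|f\|_{L^2}$ for $f\ge0$, which gives \eqref{eq:divB}.

\begin{remark}
In \cite{BG}, inequality \eqref{eq:divB} is used without its last term. This is correct for $\beta\le2$, but not for large $\beta$: as $\beta\to\infty$, the kernel $4\pi^2G$ tends uniformly to $1+\cos x_1+\cos x_2$, which changes sign. We keep the term in order to cover all $\beta>0$.
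\end{remark}

\section{Main results}\label{sec:main}

\begin{teo}[Global smooth solutions]\label{th:main}
Let $B$ be given by \eqref{eq:B1} or \eqref{eq:B2}, let $\chi,r>0$, and let $\alpha\in(0,2)$ satisfy \eqref{eq:range}. Let $k\ge2$ be an integer and $0\le u_0\in H^k$. Then \eqref{eq:KS} has a non-negative solution
\[
u\in C([0,\infty);H^k)\cap C^\infty(\TT\times(0,\infty)),\qquad u(0)=u_0,
\]
such that
\begin{equation}\label{eq:bound}
\sup_{t\ge0}\|u(t)\|_{L^\infty}\le F(\|u_0\|_{L^\infty},\alpha,r,\chi),
\end{equation}
where $F$ is finite and nondecreasing in its first argument. If $k\ge4$, then $u\in C^{2,1}(\TT\times[0,\infty))$. If $\alpha>1$, then $u$ is real analytic on $\TT\times(0,\infty)$.
\end{teo}

This contains \cite[Theorem 2]{BG}, where $F$ may also depend on $\|u_0\|_{L^1}$ and on the length of the time interval. As mentioned above, a bound uniform in time was obtained in \cite{BG2}. The method also reaches the limiting exponent, which is excluded in \cite{BG,BG2}.

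\begin{teo}[The limiting case]\label{th:end}
Let $0<r<\chi$ and $\alpha=2-2r/\chi$. Then the conclusions of Theorem \ref{th:main} hold, with \eqref{eq:bound} replaced by
\[
\sup_{0\le t\le T}\|u(t)\|_{L^\infty}\le F(T,\|u_0\|_{L^\infty},r,\chi)\qquad\text{for every }T<\infty .
\]
\end{teo}

\section{Auxiliary results}\label{sec:aux}

Throughout this section $k\ge2$, and we consider the problem
\begin{equation}\label{eq:approx}
\pat u+Lu=N(u),\qquad u(0)=u_0\in H^k,
\end{equation}
where \emph{either $0<\epsilon\le1$, or $\epsilon=0$ and $\alpha>1$}. In both cases $L$ has order greater than one, so the problem is semilinear.

\subsection{Short-time existence and analyticity}

\begin{lem}\label{lem:local}
Problem \eqref{eq:approx} has a unique maximal solution $u\in C([0,T_{max});H^k)$. It is real analytic on $\TT\times(0,T_{max})$. If $T_{max}<\infty$, then $\|u(t)\|_{H^k}$ is unbounded on $[0,T_{max})$.
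\end{lem}

\begin{proof}
We solve Duhamel's equation for complex times $t$ and complex translations $y$. The symbol of $L$ satisfies $\ell(\xi)\ge2a|\xi|^\gamma$ for some $a\in(0,1)$ and $\gamma>1$. For $0<\tau\le1$ let
\[
\Omega=\{z=(t,y)\in\CC\times\CC^2:\ |\im t|+|\im y|<a\re t,\ |t|<\tau\},
\]
and let $S(z)$ be the multiplier with symbol $e^{-t\ell(\xi)+iy\cdot\xi}$. Since $|\xi|\le|\xi|^\gamma$ on $\mathbb Z^2$, for $z\in\Omega$ this symbol has modulus at most $e^{-a|\xi|^\gamma\re t}$. Also $|t|\le2\re t$. Hence $S$ is holomorphic on $\Omega$, and
\[
\|S(z)f\|_{H^k}\le\|f\|_{H^k},\qquad\|S(z)f\|_{H^k}\le C|t|^{-1/\gamma}\|f\|_{H^{k-1}} .
\]
As $H^k$ is an algebra, $N$ is a continuous quadratic polynomial from (complex) $H^k$ to $H^{k-1}$. In particular it is holomorphic, and it is bounded and Lipschitz on balls.

Let $X$ be the set of holomorphic maps $U:\Omega\to H^k$ with $\sup_\Omega\|U\|_{H^k}\le\|u_0\|_{H^k}+1$. It is complete in the supremum metric. Since $s\Omega\subset\Omega$ for $0<s\le1$, the formula
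\[
\Gamma U(z)=S(z)u_0+t\int_0^1S((1-s)z)\,N(U(sz))\,ds
\]
defines a holomorphic map for $U\in X$. The norm of the last term, and its Lipschitz constant with respect to $U$, are at most $C\tau^{1-1/\gamma}\int_0^1(1-s)^{-1/\gamma}ds$. So $\Gamma$ is a contraction of $X$ for some $\tau$ that depends on $u_0$ only through an upper bound for $\|u_0\|_{H^k}$. Let $U$ be its fixed point.

For real $(t,y)$, the function $U(t,y)$ is real-valued and equals $U(t,0)(\cdot+y)$. Indeed, $\Gamma$ preserves this property because $N$ commutes with translations, and $U=\lim_n\Gamma^n0$. Thus $u(t)=U(t,0)$ satisfies
\[
u(t)=e^{-tL}u_0+\int_0^te^{-(t-s)L}N(u(s))\,ds,
\]
and it tends to $u_0$ in $H^k$ as $t\to0$. Moreover, $u(x,t)=U(t,x)(0)$ is the restriction of a holomorphic function. So $u$ is real analytic and solves \eqref{eq:approx} classically for $0<t<\tau$.

The same Lipschitz estimate, for real $t$ and $y=0$, gives uniqueness. Restarting the construction at later times gives the maximal solution and its stated properties.
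\end{proof}

\subsection{A priori energy estimates}
From now on $u$ is the solution of Lemma \ref{lem:local}. It is smooth for $t>0$, which justifies the computations below. \emph{No constant depends on $\epsilon$ or $\beta$.}

\begin{lem}[Lebesgue estimates]\label{lem:Lp}
Let $M\ge1$ and $0\le u_0\le M$. Then, for $0\le t<T_{max}$:
\begin{itemize}
\item[(i)] $u(t)\ge0$ and $\|u(t)\|_{L^1}\le4\pi^2M$;
\item[(ii)] $\|u(t)\|_{L^p}\le K(M,p,\chi,r)$, provided $1<p<\infty$ and $1/p>1-r/\chi$;
\item[(iii)] $\|u(t)\|_{L^\infty}\le2M$ if $t\le t_0$, where $t_0=t_0(M,\chi,r)>0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\Phi\in C^1(\RR)$ be convex. We test \eqref{eq:approx} with $\Phi'(u)$, integrate the term $B(u)\cdot\nabla\Phi(u)$ by parts, and drop the viscosity by \eqref{eq:convex}. This gives
\begin{equation}\label{eq:Phi}
\frac d{dt}\int\Phi(u)+\int\Phi'(u)\Lambda^\alpha u\le\chi\int\big(u\Phi'(u)-\Phi(u)\big)\nabla\cdot B(u)+r\int u(1-u)\Phi'(u).
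\end{equation}
The second term on the left is also non-negative by \eqref{eq:convex}, and in this proof we use only its sign.

(i) For $\Phi(u)=\min(u,0)^2$ the right-hand side equals $\int(\chi\nabla\cdot B(u)+2r(1-u))\Phi(u)$. The coefficient of $\Phi(u)$ is bounded on compact subintervals of $[0,T_{max})$, since $u$ is continuous in $H^2$. Gronwall's inequality gives $u\ge0$. Integrating the equation, we now find
\begin{equation}\label{eq:mass}
\frac d{dt}\|u\|_{L^1}=r\|u\|_{L^1}-r\|u\|_{L^2}^2\le r\|u\|_{L^1}\Big(1-\frac{\|u\|_{L^1}}{4\pi^2}\Big),
\end{equation}
and the mass bound follows.

(ii) For $\Phi(u)=|u|^q$ with $q>1$, \eqref{eq:Phi} and \eqref{eq:divB} yield
\begin{equation}\label{eq:Lq}
\frac d{dt}\int u^q+q\int u^{q-1}\Lambda^\alpha u\le\big(\chi(q-1)-rq\big)\int u^{q+1}+C_0\,q\,(1+\|u\|_{L^2})\int u^q,
\end{equation}
with $C_0=C_0(\chi,r)$. Take $q=p$. Then $\delta=rp-\chi(p-1)$ is positive by assumption. Put $Y=\|u\|_{L^{p+1}}$. By H\"older's inequality and (i), we have $\|u\|_{L^p}\le CY$ and $\|u\|_{L^2}\le CY^{\kappa}$ with $\kappa=\frac{p+1}{2p}<1$. Therefore
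\[
\frac d{dt}\int u^p\le-\delta Y^{p+1}+C(1+Y^\kappa)Y^p .
\]
The right-hand side is negative for large $Y$, hence whenever $\|u\|_{L^p}$ exceeds a constant that depends only on $M,p,\chi,r$. This proves (ii).

(iii) The right-hand side of \eqref{eq:Lq} is at most $C_1q(1+\|u\|_{L^\infty})\int u^q$, with $C_1=C_1(\chi,r)$. Apply Gronwall's inequality, take the $q$-th root and let $q\to\infty$:
\[
\|u(t)\|_{L^\infty}\le M\exp\Big(C_1\int_0^t(1+\|u(s)\|_{L^\infty})\,ds\Big).
\]
So the continuous function $\|u(t)\|_{L^\infty}$ cannot reach $2M$ before the time $t_0=\frac{\log2}{C_1(1+2M)}$.
\end{proof}

The next lemma is the core of the argument.

\begin{lem}[Sobolev estimates]\label{lem:Hm}
Let $2/\alpha<p<\infty$, and suppose that $\|u(t)\|_{L^p}\le K$ on an interval $[0,T)$ with $T\le T_{max}$. Then, for $0<t<T$ and every integer $m\ge1$,
\begin{align}
\|\Lambda^ku(t)\|_{L^2}^2&\le\|\Lambda^ku_0\|_{L^2}^2+A_k\,t,\label{eq:propagation}\\
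\|u(t)\|_{H^m}^2&\le A_m(1+t^{-\sigma_m}),\label{eq:smoothing}
\end{align}
where $A_m,\sigma_m>0$ depend only on $m,p,K,\alpha,\chi,r$.
\end{lem}

\begin{proof}
\emph{Step 1: proof of \eqref{eq:key}.} By the Leibniz rule,
\[
\partial^mN(u)=\chi B(u)\cdot\nabla\partial^mu+r\,\partial^mu+Q .
\]
Here $Q$ is a linear combination of products $\partial^ju\,\partial^{m-j}w$ with $0\le j\le m$, where $w$ is either $u$ or an entry of $\nabla B(u)$. The only derivative of $u$ of order $m+1$ is removed by an integration by parts:
\[
\int\partial^mu\;B(u)\cdot\nabla\partial^mu=-\frac12\int(\partial^mu)^2\,\nabla\cdot B(u).
\]
Hence $\int\partial^mu\,\partial^mN(u)$ is the sum of $r\|\partial^mu\|_{L^2}^2$ and a linear combination of integrals
\[
I_j=\int\partial^ju\;\partial^{m-j}w\;\partial^mu,\qquad0\le j\le m .
\]
Define $q$ by $1/p+2/q=1$, and take the exponents $q_j\in(1,\infty)$ from \eqref{eq:GN}. Then $1/q_j+1/q_{m-j}+1/q=1$. We apply H\"older's inequality together with \eqref{eq:gradB} (derivatives commute with $B$), then \eqref{eq:GN}, and then \eqref{eq:Sob}:
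\[
|I_j|\le C\|\partial^ju\|_{L^{q_j}}\|\partial^{m-j}u\|_{L^{q_{m-j}}}\|\partial^mu\|_{L^q}
\le C\|u\|_{L^p}\|u\|_{W^{m,q}}^2\le C\|u\|_{L^p}\|u\|_{H^{m+1/p}}^2 .
\]
Now apply $\partial^m$ to \eqref{eq:approx}, test with $\partial^mu$, and sum over all $2^m$ choices of $\partial^m$. Since $\sum\|\partial^mf\|_{L^2}^2=\|\Lambda^mf\|_{L^2}^2$ and the viscous term is non-negative, we obtain \eqref{eq:key}.

\emph{Step 2: absorption.} Put $E=\|\Lambda^mu\|_{L^2}^2$ and $D=\|\Lambda^{m+\alpha/2}u\|_{L^2}^2$. Both $|\langle u\rangle|$ and $\|u\|_{H^{-2}}$ are at most $CK$. Interpolation between $H^{-2}$ and $H^{m+\alpha/2}$ thus gives
\[
E\le\|u\|_{H^{m+1/p}}^2\le C(1+D)^\theta,\qquad\theta=\frac{m+2+1/p}{m+2+\alpha/2}<1 .
\]
By \eqref{eq:key} and Young's inequality, $E'+2D\le C(1+D)^\theta\le D+C$. Since $1+D\ge cE^{1/\theta}$ for some $c>0$, we arrive at
\begin{equation}\label{eq:ODE}
E'+cE^{1/\theta}\le C\qquad\text{on }(0,T).
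\end{equation}
For $m=k$, integration gives \eqref{eq:propagation}. For any $m$, let $\sigma=\theta/(1-\theta)$, so that $\sigma/\theta=\sigma+1$. If $A$ is large in terms of $c,C,\theta$, then for each $s\in(0,T)$ the function $Z(t)=A(1+(t-s)^{-\sigma})$ satisfies $Z'+cZ^{1/\theta}>C$ for $t>s$. It also tends to infinity as $t\downarrow s$. By comparison with \eqref{eq:ODE}, $E\le Z$ on $(s,T)$. Letting $s\to0$ and recalling the bound on $\langle u\rangle$, we get \eqref{eq:smoothing}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Uniform estimates}
Fix $p$ as in \eqref{eq:p} and $M\ge\max(1,\|u_0\|_{L^\infty})$. Let $u_\epsilon\ge0$ be the maximal solution of \eqref{eq:approx}. By Lemma \ref{lem:Lp}(ii), Lemma \ref{lem:Hm} applies with $T=T_{max}$. Estimate \eqref{eq:propagation} and the mass bound keep $\|u_\epsilon\|_{H^k}$ bounded on bounded time intervals. Hence $T_{max}=\infty$.

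For $t\le t_0$ we have $\|u_\epsilon(t)\|_{L^\infty}\le2M$ by Lemma \ref{lem:Lp}(iii). For $t\ge t_0$, estimate \eqref{eq:smoothing} gives
\[
\|u_\epsilon(t)\|_{L^\infty}^2\le C\|u_\epsilon(t)\|_{H^2}^2\le CA_2(1+t_0^{-\sigma_2}).
\]
These bounds depend only on $M,\alpha,r,\chi$, and they hold for all data with $0\le u_0\le M$. The best such bound is nondecreasing in $M$. Thus $u_\epsilon$ satisfies \eqref{eq:bound}, with $F$ independent of $\epsilon$.

If $\alpha>1$, we take $\epsilon=0$. This is then the required solution, and it is real analytic for $t>0$ by Lemma \ref{lem:local}.

\subsection{Convergence for $\alpha\le1$}
Let $T<\infty$. On $[0,T]$ the functions $u_\epsilon$ are uniformly bounded in $H^2$. By the equation, $\pat u_\epsilon$ is uniformly bounded in $L^2$. The Arzel\`a-Ascoli theorem and a diagonal argument give a sequence $\epsilon\to0$ along which $u_\epsilon\to u$ in $C([0,T];L^2)$ for every $T$. By \eqref{eq:smoothing} and interpolation, the convergence also holds in $C([\tau,T];H^m)$ for all $m$ and $0<\tau<T$.

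Hence $u$ solves \eqref{eq:KS} for $t>0$. It is smooth in $x$, and then also in $t$ by the equation. It is non-negative, has $u(0)=u_0$, and inherits \eqref{eq:bound} and \eqref{eq:propagation}.

\subsection{Regularity at the initial time}
Let $\alpha$ be arbitrary again. As $t\to0$, we have $u(t)\to u_0$ in $L^2$, and $\limsup\|\Lambda^ku(t)\|_{L^2}\le\|\Lambda^ku_0\|_{L^2}$ by \eqref{eq:propagation}. So $\Lambda^ku(t)$ converges to $\Lambda^ku_0$ weakly in $L^2$, and then strongly because of the bound on the norms. This proves $u\in C([0,\infty);H^k)$.

If $k\ge4$, then $\partial^2u$ and $\pat u=N(u)-\Lambda^\alpha u$ belong to $C([0,\infty);H^2)$. Therefore $u\in C^{2,1}(\TT\times[0,\infty))$. \qed

\section{Proof of Theorem \ref{th:end}}\label{sec:end}

In Section \ref{sec:proof}, condition \eqref{eq:range} served only to verify the hypothesis of Lemma \ref{lem:Hm}. It is therefore enough to find, for each $T<\infty$, an exponent $p>2/\alpha$ and a bound for the solution of \eqref{eq:approx} in $L^p$ on $[0,\min(T,T_{max}))$, both depending only on $T,M,\chi,r$. The argument of Section \ref{sec:proof} then applies on every bounded time interval. We go slightly beyond the critical exponent, as is done in the borderline case for classical diffusion, see Kang \& Stevens \cite{KaS} and compare Wang \& Xiang \cite{WX}.

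Put $p_0=2/\alpha=\chi/(\chi-r)$. The coefficient of $\int u^{q+1}$ in \eqref{eq:Lq} equals $(\chi-r)(q-p_0)$. The identity in \eqref{eq:mass} and the mass bound give $\int_0^t\|u\|_{L^2}^2\,ds\le C(T,M,r)$ for $t<\min(T,T_{max})$. So \eqref{eq:Lq} with $q=p_0$ and Gronwall's inequality yield $\|u\|_{L^{p_0}}\le K_0(T,M,\chi,r)$.

Now let $p>p_0$. We use the Stroock-Varopoulos inequality \cite{LS}, valid for smooth $u\ge0$ and $p>1$:
\[
p\int u^{p-1}\Lambda^\alpha u\ge\frac{4(p-1)}p\,\|\Lambda^{\alpha/2}(u^{p/2})\|_{L^2}^2 .
\]
Here $4(p-1)/p\ge4-2\alpha$. On the other hand, H\"older's inequality and \eqref{eq:Sob} give
\[
\int u^{p+1}\le\|u\|_{L^{p_0}}\|u^{p/2}\|_{L^{4/(2-\alpha)}}^2\le C(\alpha)K_0\Big(\|\Lambda^{\alpha/2}(u^{p/2})\|_{L^2}^2+\int u^p\Big).
\]
Choose $p$ so that $(\chi-r)(p-p_0)C(\alpha)K_0=4-2\alpha$. Then \eqref{eq:Lq} with $q=p$ implies
\[
\frac d{dt}\int u^p\le\big(4+C_0\,p\,(1+\|u\|_{L^2})\big)\int u^p,
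\]
and Gronwall's inequality gives the required bound. \qed

\end{document}
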